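\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\boldsymbol B}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp asymptotic $A_2$ constant of the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42A50, 42B20, 35R35}
\keywords{Hilbert transform, $A_2$ weight, Bellman function, obstacle problem}

\begin{abstract}
We show that the largest norm of the Hilbert transform on $L^2(w)$, over all weights with Poisson $A_2$ characteristic at most $Q$, is $(\kappa+o(1))Q$. The constant $\kappa$ is determined by an obstacle problem in a half-plane and satisfies $4.46<\kappa<4.65$. The same constant is sharp for each Riesz transform in every dimension. For every $Q$, these norms are at most $2\pi Q$.
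\end{abstract}
\maketitle

\section{Introduction}
For a function $f$ on the unit circle, let $\int f$ denote its average, $P[f]$ its Poisson extension to the disc $\mathbb D$, and $Hf$ its Hilbert transform, normalized by $\int Hf=0$. For a weight $w$, set
$$
[w]=\sup_{\zeta\in\mathbb D}P[w](\zeta)\,P[w^{-1}](\zeta).
$$
This is the Poisson, or conformally invariant, $A_2$ characteristic. By the theorem of Hunt, Muckenhoupt, and Wheeden \cite{hmw}, it is finite exactly when $H$ is bounded on $L^2(w)$. We study
$$
N(Q)=\sup\{\|H\|_{L^2(w)\to L^2(w)}\colon [w]\le Q\},\qquad Q\ge1.
$$

Petermichl and Wittwer \cite{pw} proved that $N(Q)\le CQ$, and the power of $Q$ cannot be lowered (see \cite{kt}). For the characteristic defined by intervals or cubes, the linear bound is due to Petermichl \cite{p} and, for all Calder\'on--Zygmund operators, to Hyt\"onen \cite{h}. These results fix the order of growth but not the constant. Explicit, non-optimal constants are available from martingale inequalities \cite{bbo,dp}; for instance, \cite{dp} yields $N(Q)\le64Q$. We prove that $N(Q)/Q$ has a limit and identify it.

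Our starting point is the work of Slavin and Vasyunin \cite{sv}, who obtained sharp $L^p$ estimates on BMO by solving the Monge--Amp\`ere equation on a non-convex plane domain. They expected the approach to apply to other problems with non-convex Bellman domains, and raised the possibility that sharp constants for BMO and $A_p$ do not depend on the dimension. The planar theory has since been developed in great generality \cite{isvz}, and a dimension-free John--Nirenberg inequality, with a non-sharp constant, has been proved \cite{x}. Sharp weighted constants are known for the dyadic maximal operator \cite{o}. As far as we know, none was known for a singular integral with $A_2$ weights of large characteristic. The opposite limit, $Q\to1$, leads to the $H^1$--BMO inequality, for whose sharp analytic form see \cite{go}.

The Bellman function for $N(Q)$ has four variables, its domain is non-convex, and it is governed by complex discs in place of straight segments. We reduce it to a function of two variables which, for large $Q$, comes from a classical obstacle problem. That function has two singular points and is not a supersolution near them. The main idea of the upper estimate is that the information missing there is exactly the estimate being proved, applied to $w^{-1}$. For the lower estimate, the same symmetry fixes the position of the singular points.

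Several tools are borrowed. The dual description of weighted inequalities by bounded analytic functions is due to Helson and Szeg\H{o} \cite{hs} and Cotlar and Sadosky \cite{cs}. Sharp inequalities for conjugate functions were linked to subharmonic envelopes by Cole (see \cite{ga}); we use the several-variable theorems of Poletsky \cite{po} and Kiselman \cite{k}. Our passage to an obstacle problem parallels the known link between singular control and optimal stopping \cite{ks}.

Section~\ref{ineq} states the results. Section~\ref{bvp} treats the obstacle problem, and Section~\ref{local} gives explicit solutions. These are turned into Bellman candidates in Section~\ref{global}. Sections~\ref{induction} and~\ref{converse} contain the upper and lower estimates, and Section~\ref{proofs} completes the proofs.

\section{Sharp inequalities}\label{ineq}
Write $z=x+iy$ and $\Pi=\{x>0\}$. For $0<T<1$ and $c>0$, let $U_{T,c}$ be the upper envelope of all subharmonic functions $s$ on $\Pi$ such that
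\begin{equation}\label{obst}
s\le\frac1x\ \text{ in }\Pi,\qquad
\limsup_{z\to iy}s(z)\le\frac c{\sqrt{1-y^2}}\ \text{ for }|y|<T.
\end{equation}
We will see that $U_{T,c}$ extends harmonically to a neighborhood of $0$. Define
\begin{equation}\label{kappa}
c(T)=\sup\{c\colon \partial_xU_{T,c}(0)\ge0\},\qquad
\kappa=\inf_{0<T<1}\frac{c(T)}{T\sqrt{1-T^2}}.
\end{equation}

\begin{theorem}\label{main}
We have $\lim_{Q\to\infty}N(Q)/Q=\kappa$. Moreover,
\begin{equation}\label{bracket}
\min_{0<T<1}\frac{\pi}{T^2\sqrt{(1-T^2)(4-T^2)}}\le\kappa\le
\min_{0<\theta<\pi/2}\frac{\pi}{\sin\theta\cos\theta\,(\theta+\sin\theta\cos\theta)}.
\end{equation}
In particular, $4.46<\kappa<4.65$.
\end{theorem}

An elementary candidate gives a bound with no error term.

\begin{theorem}\label{twopi}
For every $Q\ge1$ we have $N(Q)\le2\pi Q$.
\end{theorem}

For a weight on $\mathbb R^n$, define $[w]$ using the Poisson extension to $\mathbb R^{n+1}_+$. Let $N_n(Q)$ be the supremum of the norms of the Riesz transform $R_1$ on $L^2(\mathbb R^n,w)$ over $[w]\le Q$. For $n=1$ this concerns the Hilbert transform on the line. A dimension-free linear bound was proved in \cite{dpw}. It turns out that the sharp constant is itself dimension-free.

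\begin{theorem}\label{riesz}
For all $n\ge1$ and $Q'>Q\ge1$ we have $N(Q)\le N_n(Q)\le N(Q')$. Consequently, $N_n(Q)\le2\pi Q$, and $N_n(Q)/Q\to\kappa$ as $Q\to\infty$, uniformly in $n$.
\end{theorem}

\begin{remark}
We have no closed form for $\kappa$. We also do not prove that $N(Q)\le\kappa Q$ for each finite $Q$; our results place $\sup_QN(Q)/Q$ in $[\kappa,2\pi]$.
\end{remark}

\section{The boundary value problem}\label{bvp}
Throughout, $\E\varphi(z)=\varphi(z)-\frac d{dt}\varphi(tz)|_{t=1}$, and $M$ denotes constants independent of $Q$ and $\lambda$.

\subsection{The origin of the problem}
This subsection is only motivation. We want $\int w(y^2-\lambda^2x^2)\le0$, where $z=x+iy$ is an analytic function that is real at $0$. The other Bellman variables are $u=P[w]$ and $v=P[w^{-1}]$, with $1\le uv\le Q$. Homogeneity suggests a Bellman function of the form
$$
\inf_{r>0}\,r^2\Big(u-\frac{\varphi(z/r)^2}v\Big).
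$$
At a critical $r$ we have $uv=\varphi\,\E\varphi$. Thus $\varphi$ should be harmonic in a region on whose free boundary $\varphi\,\E\varphi=Q$, and it must lie below $\sqrt{1+\lambda^2x^2-y^2}$. For large $\lambda$ we try $\varphi=S\lambda x+CW/c$, with $S^2+C^2=1$ and $W(iy)=c\sqrt{1-y^2}$. If $\lambda=cQ/(SC)$, the free boundary condition becomes $\E W=1/x$, and $U=\E W$ solves \eqref{obst}. The symmetry $w\leftrightarrow w^{-1}$ will force $T=S$.

\subsection{The obstacle problem}
\begin{lemma}\label{prop}
The function $U=U_{T,c}$ is continuous, subharmonic, non-negative, and even in $y$. It extends harmonically across the segment $(-iT,iT)$, where it equals $c/\sqrt{1-y^2}$. It is harmonic on the set $\{U<1/x\}$, which is star-shaped with respect to $0$. Finally,
\begin{equation}\label{cup}
c(T)\le\frac{\pi}{\arcsin T+T\sqrt{1-T^2}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $p=c\re(1+z^2)^{-1/2}$ and $t<T$. A function $s$ satisfying \eqref{obst} is bounded above in the half-disc $\Pi\cap\{|z|<t\}$. Hence $s\le p+p_1$ there, where $p_1$ is the Poisson integral, for this half-disc, of $1/x-p$ on the arc and $0$ on the diameter. These data are integrable, since harmonic measure on the arc has density $O(x)$. It follows that the upper regularization of $U$ satisfies \eqref{obst}, so $U$ is subharmonic. Continuity, and harmonicity off the contact set, are standard properties of the obstacle problem \cite[Ch.~1]{f}. Evenness and $U\ge0$ are clear.

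Take a continuous function $b$ with compact support in $(-T,T)$ and $0\le b\le c/\sqrt{1-y^2}$. Its Poisson extension to $\Pi$, minus $x(\max b)^2/4$, satisfies \eqref{obst}. So $U$ assumes its boundary values continuously, and $U<1/x$ near the segment. Thus $U-p$ extends by reflection.

For $0<a<1$ the function $aU(az)$ satisfies \eqref{obst}. Hence $xU$ is non-decreasing along rays, which proves star-shapedness.

Since $U\le p+p_1$ with equality at $0$, and $\partial_xp(0)=0$, we get
$$
\partial_xU(0)\le\frac2{\pi t}\int_{-\pi/2}^{\pi/2}\Big(\frac1{t\cos\theta}-p(te^{i\theta})\Big)\cos\theta\,d\theta
=\frac2{\pi t^2}\Big(\pi-c\big(\arcsin t+t\sqrt{1-t^2}\big)\Big).
$$
Letting $t\to T$ gives \eqref{cup}.
\end{proof}

Let $U$ be any continuous function on $\Pi$ that is even in $y$ and extends smoothly to a neighborhood of $0$. We define its \emph{primitive} by
\begin{equation}\label{W}
W(z)=U(0)-U_x(0)\re(z\log z)-\int_0^1\big[U(tz)-U(0)-txU_x(0)\big]\frac{dt}{t^2}.
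\end{equation}
Since $\E\re(z\log z)=-x$, we have $\E W=U$, that is,
\begin{equation}\label{radial}
\frac d{dt}\,\frac{W(tz)}t=-\frac{U(tz)}{t^2}.
\end{equation}
If $U$ is smooth near the segment $[0,z]$, then $\Delta W(z)=-\int_0^1\Delta U(tz)\,dt$. In particular, the primitive of $U=U_{T,c}$ is harmonic on $\{U<1/x\}$, and
\begin{equation}\label{Wslit}
W(iy)=c\sqrt{1-y^2}+\frac\pi2U_x(0)|y|,\qquad |y|<T.
\end{equation}

\section{Local Bellman candidates: half-discs and half-ellipses}\label{local}
Fix $0\le k\le1/2$, and put $a=\sqrt{1-k^2}$ and
$$
g(z)=\frac{a(1+z^2)}{az+\sqrt{k^2+z^2}}.
$$
On the arc $z=a\cos t+i\sin t$, $|t|<\pi/2$, we have $\sqrt{k^2+z^2}=\cos t+ia\sin t$, so $g=x$. Hence there is a function $V_k\in C^1(\Pi)$ that equals $1/x$ outside the ellipse $x^2/a^2+y^2<1$ and satisfies $\partial_xV_k-i\partial_yV_k=-g^{-2}$ inside it. It is subharmonic. Let $W_k$ be its primitive. For $k=0$ and $|z|\le1$,
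\begin{equation}\label{disc}
V_0=\frac\pi2+\re\Big(\frac{2z}{1+z^2}-2\arctan z\Big)=\E\Big(\frac\pi2-2\re\arctan z\Big).
\end{equation}

\begin{lemma}\label{ellipse}
We have $0\le V_k\le1/x$, and $W_k(iy)\ge\frac\pi{2a}\sqrt{1-4k^2y^2}$ for $|y|<1$.
\end{lemma}
\begin{proof}
In the part of the half-ellipse where $y\ge0$, we have $\re g>0\ge\im g$. For $k=0$ this follows from $g=(z+1/z)/2$. For $k>0$ it follows from $g=a\cosh(\xi-\xi_0)$, where $z=k\sinh\xi$, $\cosh\xi_0=1/k$, $0<\re\xi<\xi_0$, and $0\le\im\xi<\pi/2$. Thus $\partial_yV_k=\im g^{-2}\ge0$ there, and $\partial_xV_k<0$ on the real axis. Therefore $1/a\le V_k\le1/x$ in the half-ellipse.

The second claim is clear for $k=0$, so let $k>0$ and $\omega(y)=W_k(iy)$, $0<y<1$. From \eqref{W} and $\omega-y\omega'=V_k(iy)$ we find
$$
\omega'(0+)=-\frac{\pi k^2}{2a^2},\qquad
\omega''(y)=-\frac{2\sqrt{(k^2-y^2)_+}}{a(1-y^2)^2}.
$$
Integrating, $\omega'=-\pi k^2/a^2$ on $[k,1)$, and $V_k(iy)$ is constant there. Near $i$ we have $-g^{-2}=-(z-i)^{-2}+ia^{-2}(z-i)^{-1}+O(1)$. Since $V_k=1/x$ on the arc,
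$$
V_k=\re\frac1{z-i}-\frac{\arg(z-i)}{a^2}+o(1),
$$
so the constant is $\pi/(2a^2)$. Hence $\omega=\frac\pi{2a^2}(1-2k^2y)$ on $[k,1)$.

Let $d=\omega-\frac\pi{2a}\sqrt{1-4k^2y^2}$. On $[k,1)$ this function is convex, with a double zero at $1/2$. So $d\ge0$ there and $d'(k)\le0$. On $(0,k)$ the function $d''$ is increasing, because $4k^2\le1$. Thus $d'$ is convex there and non-positive at both ends, which gives $d\ge d(k)\ge0$.
\end{proof}

The function $V_0(z/T)/T$ satisfies \eqref{obst} if $c\ge\pi/(2T)$. At $0$ it has the value $\pi/(2T)$ and zero $x$-derivative. Therefore
\begin{equation}\label{clow}
c(T)\ge\frac\pi{2T},\qquad\text{and}\qquad U_{T,c}=\frac1x\ \text{ for }|z|\ge T\ \text{ if }c\ge\frac\pi{2T}.
\end{equation}
The maximum principle in half-discs of radius $t<T$, with $t\to T$, also gives
\begin{equation}\label{tip}
U_{T,c}(z)\le\frac c{\sqrt{1-T^2}}+\frac{V_0(z/T)}T\le\frac M{T-|z|},\qquad |z|<T.
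\end{equation}

\section{Global Bellman candidates}\label{global}
Fix parameters $0<T\le S<1$ and $0<\alpha<\sqrt{1-S^2}$, and let $D_T=\Pi\cap\{|z|\le T\}$. Let $Q\ge1$ and $\lambda\ge Q/(\alpha ST)$. A continuous function $\varphi$ on $D_T$, even in $y$ and differentiable along rays, is called a \emph{$(Q,\lambda)$-candidate} if:
\begin{itemize}
\item[(C1)] $\varphi\le\sqrt{1+\lambda^2x^2-y^2}$;
\item[(C2)] $\limsup_{z\to iy}\varphi\le\sqrt{1-(1-\alpha^2)y^2/S^2}$ for $|y|\le T$, strictly for $y=0$;
\item[(C3)] for some $S'>S$ we have $\varphi(x)\ge S'\lambda x+\alpha$ on $(0,T]$;
\item[(C4)] at each $z\in D_T$ at least one of the following holds:
\begin{itemize}
\item[(i)] $|z|<T$ and $\varphi$ is harmonic near $z$;
\item[(ii)] $\varphi\,\E\varphi>Q$;
\item[(iii)] $\varphi\le(1-|z|^2/S^2)\,\E\varphi$.
\end{itemize}
\end{itemize}

\begin{lemma}\label{cand}
Let $L>\kappa$. There are parameters $T,S,\alpha$ such that, for all large $Q$ and all $\lambda\ge LQ$, a $(Q,\lambda)$-candidate exists.
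\end{lemma}
\begin{proof}
Choose $T$ and $c>c(T)$ with $LT\sqrt{1-T^2}>c$. By \eqref{clow}, $cT>1$. So we can choose $T<S<S'<S_1$ close to $T$, and $\alpha<C$ close to $\sqrt{1-T^2}$, with
$$
S_1^2+C^2<1,\qquad LS'C>c,\qquad L\alpha ST\ge1,\qquad \alpha^2\ge C^2(1-S^2).
$$
Let $W$ be the primitive of $U=U_{T,c}$, and set
$$
\varphi=S_1\lambda x+\frac Cc\,W.
$$

Since $U_x(0)<0$, formula \eqref{Wslit} gives $\limsup_{z\to iy}W\le c\sqrt{1-y^2}$ for $|y|<T$. This extends to $|y|=T$, because $W(z)\le W(tz)/t$ for $t<1$ by \eqref{radial}. The inequality $C^2(1-y^2)\le1-(1-\alpha^2)y^2/S^2$ is linear in $y^2$ and holds at $y=0$ and $y=S$. This proves (C2).

For any $C'>C$ it also follows that $CW/c\le C'\sqrt{1-y^2}+Mx$ on $D_T$. If $S_1^2+C'^2<1$, the Cauchy--Schwarz inequality gives (C1) for large $\lambda$. Since $W(0)=c$, we have $CW(x)/c\ge\alpha-Mx$ on $(0,T]$, and (C3) holds for large $\lambda$.

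Where $U<1/x$, alternative (i) holds by \eqref{clow}. At all other points $\E\varphi=C/(cx)$. By \eqref{radial} and \eqref{tip},
$$
W(z)\ge2W(z/2)-4\int_{1/2}^1\min\Big(\frac M{1-t},\frac2x\Big)dt\ge-M\log\frac2x
\qquad\text{on }D_T.
$$
Let $\lambda$ be large. If $x\ge\lambda^{-3/4}$, then $\varphi\ge S'\lambda x$, so $\varphi\,\E\varphi\ge S'C\lambda/c>Q$. If $x<\lambda^{-3/4}$, then $\varphi\le\lambda^{1/4}+M$, while $\E\varphi\ge C\lambda^{3/4}/c$. Since $T<S$, alternative (iii) holds.
\end{proof}

\begin{lemma}\label{cand2}
Let $Q\ge1$, $T=S=1/\sqrt2$, and $\alpha=\frac12-\frac1{8\pi Q}$. A $(Q,\lambda)$-candidate exists for every $\lambda\ge2\pi Q$.
\end{lemma}
\begin{proof}
Put $\lambda_0=2\pi Q$, so that $2\alpha=1-1/(2\lambda_0)$ and $\alpha ST\lambda_0\ge Q$. Set
$$
\varphi=\Big(\lambda+\frac43\Big)\frac x{\sqrt2}+\alpha\Big(1-\frac4\pi\re\arctan(\sqrt2\,z)\Big).
$$
This function is harmonic for $|z|<T$. On the arc its second term vanishes, and \eqref{disc} gives $\varphi\,\E\varphi=\alpha(\lambda+4/3)/\pi>Q$. This is (C4). Since $\arctan t\le t$ and $8\alpha/\pi<4/3$, we get (C3).

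By the maximum principle, $\frac4\pi\re\arctan(\sqrt2z)\ge\sqrt2x$ in $D_T$. As $4/3-2\alpha<0.42$, we obtain $\varphi\le(\lambda+0.42)x/\sqrt2+\alpha$. This gives (C2). It also gives (C1), because $1-y^2\ge1/2$ and
$$
\tfrac12(1+0.42/\lambda_0)^2+\tfrac12(1-0.5/\lambda_0)^2\le1.
$$
\end{proof}

\section{Bellman induction}\label{induction}
Here the induction on scales takes the form of a maximum principle. It is combined with a continuity argument in $\lambda$.

Let $w$ be smooth and positive, with $[w]\le Q$. Put $u=P[w]$, $v=P[w^{-1}]$, $q=uv$, and
$$
\HH_\rho(w)=\{h\in H^\infty\colon|h-w|\le\rho w\text{ a.e.}\},\qquad
m_\rho(\zeta)=\max_{h\in\HH_\rho(w)}\re h(\zeta).
$$
The sets $\HH_\rho(w)$ are weak-$*$ compact. Let $\rho(w)<1$ be the least $\rho$ for which $\HH_\rho(w)$ is non-empty. For $\rho<1$ we relate $\rho$ and $\lambda$ by $\lambda^2=(1+\rho)/(1-\rho)$. We need three facts.

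First, for $\rho<1$ the map $h\mapsto(1-\rho^2)/h$ takes $\HH_\rho(w^{-1})$ onto $\HH_\rho(w)$. In particular, $\rho(w^{-1})=\rho(w)$.

Second, $\HH_{\rho(w)}(w)$ has only one element. Indeed, let $O$ be the outer function with modulus $w$. Then $h\in\HH_{\rho(w)}(w)$ means that $h/O$ is a best $H^\infty$ approximation to the continuous function $w/O$. Such an approximation is unique \cite[Ch.~IV, \S1]{g}.

Third, for $G$ holomorphic near $\overline{\mathbb D}$ set
$$
\Lambda_G=-\frac1{1-\rho}\,P\big[w(\rho|G|+\re G)\big].
$$
If $G=(f+ig)^2$ on the circle, the boundary values of $\Lambda_G$ are $w(g^2-\lambda^2f^2)$. For $h\in\HH_\rho(w)$ we have $w(\rho|G|+\re G)\ge\re(hG)$, so
\begin{equation}\label{hG}
\Lambda_G\le-\frac{\re(hG)}{1-\rho}\qquad\text{in }\mathbb D.
\end{equation}

Given $S$ and $\alpha$, we say that $w$ is \emph{$\rho$-good} if $\rho\ge\rho(w)$ and
\begin{equation}\label{good}
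m_\rho\ge(1+\rho)\frac{S^2u}{q-\alpha^2}\qquad\text{in }\mathbb D.
\end{equation}
If $w^{-1}$ is $\rho$-good, the first fact provides, for each $\zeta$, a function $h\in\HH_\rho(w)$ with
\begin{equation}\label{small}
|h(\zeta)|\le(1-\rho)\frac{q(\zeta)-\alpha^2}{S^2v(\zeta)}.
\end{equation}

\begin{lemma}\label{step}
Suppose that a $(Q,\lambda)$-candidate exists and that $w^{-1}$ is $\rho$-good. Then \eqref{good} holds for $w$, with $S$ replaced by the larger number $S'$ from \textup{(C3)}.
\end{lemma}
\begin{proof}
Fix $G$ and let $F=\sqrt G$, with $\re F\ge0$. Extend $\varphi_+$ to $\overline{D_T}$ by upper limits. For $\zeta\in\overline{\mathbb D}$ and $r>0$ with $|F(\zeta)|\le Tr$, put
$$
\Xi(\zeta,r)=\Lambda_G(\zeta)+\frac{r^2}{v(\zeta)}\big(\varphi_+(z)^2-q(\zeta)\big),\qquad z=F(\zeta)/r.
$$
Since $\varphi$ is even in $y$, this function is well defined and upper semicontinuous. We claim that $\Xi\le0$.

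By \eqref{hG} and \eqref{small},
\begin{equation}\label{apriori}
\Xi\le\frac{r^2}v\Big(\varphi_+(z)^2-q+\frac{|z|^2}{S^2}(q-\alpha^2)\Big).
\end{equation}
So the positive part of $\Xi$ tends to $0$ uniformly as $r\to0$. By (C2) at $y=0$, $\Xi\to-\infty$ uniformly as $r\to\infty$. If the claim fails, $\Xi$ therefore has a positive maximum, at some $(\zeta,r)$. There \eqref{apriori} gives
\begin{equation}\label{big}
\varphi_+(z)^2>\max\Big\{1-(1-\alpha^2)\frac{|z|^2}{S^2},\ q\Big(1-\frac{|z|^2}{S^2}\Big)\Big\}.
\end{equation}
By (C2), $z$ is not on the imaginary axis, and $\varphi(z)>0$. Also $|\zeta|<1$, because on the circle $\Xi=wr^2(y^2-\lambda^2x^2+\varphi_+^2-1)\le0$ by (C1).

We are free to increase $r$, so
$$
0\ge\partial_r\Xi=\frac{2r}v(\varphi\,\E\varphi-q).
$$
This excludes (ii). It also excludes (iii), which would give $\varphi^2\le q(1-|z|^2/S^2)$, contrary to \eqref{big}. Thus (i) holds. Near $\zeta$ the functions $\varphi(F/r)$, $u$, and $v$ are harmonic, and $(s,v)\mapsto s^2/v$ is convex. Hence $\Xi(\cdot,r)$ is subharmonic, and so constant, near $\zeta$. For this $r$, the set of maximum points is thus non-empty, open and closed in $\overline{\mathbb D}$, and disjoint from the circle. This is impossible, and the claim follows.

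Now let $G(0)=1$, and evaluate $u,v,q$ at $0$. Put $x=(q-\alpha^2)/(\alpha S'\lambda)$, which lies in $(0,T]$. By (C3), $\varphi(x)\ge q/\alpha$. The inequality $\Xi(0,1/x)\le0$ then gives
$$
\int w(\rho|G|+\re G)\ge\mu\,G(0),\qquad \mu=(1+\rho)\frac{S'^2u}{q-\alpha^2}.
$$
By homogeneity and continuity, this holds on the convex cone $\{G\colon G(0)\ge0\}$. The Hahn--Banach theorem, in its sandwich form, yields a function $h$ with $|h-w|\le\rho w$ and $\re\int hG\ge\mu G(0)$ on the cone. In particular, $h$ annihilates all $G$ with $G(0)=0$. So $h\in H^\infty$ and $\re h(0)\ge\mu$. This proves the lemma at $\zeta=0$. The general case follows by conformal invariance.
\end{proof}

\begin{theorem}\label{upper}
Suppose that, with fixed parameters $T,S,\alpha$, a $(Q,\lambda)$-candidate exists for every $\lambda\ge\lambda_0$. Then $N(Q)\le\lambda_0$.
\end{theorem}
\begin{proof}
Let $\rho_0$ correspond to $\lambda_0$. Let $w$ be as above, and suppose that $\rho(w)\ge\rho_0$. On $[\rho(w),\infty)$ the functions $\rho\mapsto m_\rho(\zeta)$ are concave and lie between $0$ and $(1+\rho)\max w$. So they are locally Lipschitz on $(\rho(w),\infty)$, uniformly in $\zeta$. The same is true for $w^{-1}$.

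Let $J$ be the set of $\rho\in(\rho(w),1)$ for which both $w$ and $w^{-1}$ are $\rho$-good. It is relatively closed, and by Lemma~\ref{step} it is open. To see that it is non-empty, let $\tilde v$ be the harmonic conjugate of $v$ that vanishes at $\zeta$. Then $2/(v+i\tilde v)\in\HH_1(w)$, so $m_1\ge2/v$. The right side of \eqref{good} at $\rho=1$ is at most $\frac2v\cdot\frac{S^2}{1-\alpha^2}$, and $S^2<1-\alpha^2$. The same applies to $w^{-1}$, so $J$ contains all $\rho$ close to $1$. Hence $J=(\rho(w),1)$.

Let $\rho\downarrow\rho(w)$ in \eqref{good} and \eqref{small} at $\zeta=0$. For $\rho=\rho(w)$ we obtain $h_1,h_2\in\HH_\rho(w)$ with
$$
\re h_1(0)\ge(1+\rho)S^2/v(0),\qquad |h_2(0)|\le(1-\rho)u(0)/S^2.
$$
By uniqueness $h_1=h_2$, so $S^4\lambda_0^2\le Q$. This contradicts $S^2\lambda_0\ge Q/\alpha$.

Thus $\HH_{\rho_0}(w)$ contains a function $h$. For a real trigonometric polynomial $f$, apply \eqref{hG} at $0$ to $G=(f+iHf)^2$. Since $G(0)\ge0$ and $\re h(0)\ge0$, we get
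$$
\int w(Hf)^2\le\lambda_0^2\int wf^2.
$$
For a general weight, use the smooth weights $P[w](t\,\cdot)$ and let $t\to1$. By Jensen's inequality their characteristics do not exceed $[w]$.
\end{proof}

\section{Converse inequalities}\label{converse}
We use two theorems of pluripotential theory. By \cite{po}, if $\Phi$ is continuous on a domain $\Omega\subset\mathbb C^d$, then the supremum of the boundary averages $\int\Phi\circ\gamma$, over holomorphic maps $\gamma\colon\overline{\mathbb D}\to\Omega$ with $\gamma(0)=p$, is a plurisuperharmonic function of $p$ or is identically $+\infty$. By \cite{k}, if $\mathcal C\subset\mathbb R^2$ is open and convex, and $\Psi(z,\eta)$ is plurisubharmonic on $\mathbb C\times(\mathcal C+i\mathbb R^2)$ and independent of $\im\eta$, then $\inf_\eta\Psi(z,\eta)$ is subharmonic or identically $-\infty$.

\begin{lemma}\label{theta}
Let $Q>1$ and $\lambda>N(Q)$. There are a number $\beta$, with $1-N(Q)^2/\lambda^2\le\beta\le1$, and a continuous function $\Theta$ on $\mathbb C$, such that $\Theta(1)\ge\beta\lambda^2$ and
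\begin{align}
\Theta-\lambda^{-3}|z|^2&\le1+\lambda^2x^2-y^2,\label{t1}\\
\Theta-\lambda^{-3}|z|^2&\le Q+\beta\lambda^2x^2,\label{t2}\\
\Theta-\lambda^{-3}|z|^2&\le1+\lambda^2x^2-y^2/\beta\qquad\text{if }y^2>\beta.\label{t3}
\end{align}
Moreover, let $\psi$ be smooth near $z_0\ne0$, with $\Delta\psi<0$. Suppose that $\Theta(z_0)\ge0$, and that $\psi\ge\sqrt\Theta$ at all nearby points where $\Theta\ge0$, with equality at $z_0$. Then $\psi\,\E\psi\ge Q$ at $z_0$.
\end{lemma}
\begin{proof}
\emph{The Bellman function.}
Let $\Omega$ consist of the points $(z,\eta_1,\eta_2)\in\mathbb C^3$ for which $u=\re\eta_1$ and $v=\re\eta_2$ are positive and $1<uv<Q$. Let $\B$ be the above supremum for $\Phi=u(y^2-\lambda^2x^2)$. By the symmetries of the problem,
$$
\B=-\tau(z,uv)/v,
$$
where $\tau$ is homogeneous of degree $2$ in $z$ and even in $x$ and in $y$. Constant discs give
\begin{equation}\label{const}
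\tau(z,q)\le q(\lambda^2x^2-y^2).
\end{equation}
Given a disc in $\Omega$, let $w$ be the boundary value of $u$. Then $P[w^{-1}]\le v$, so $[w]<Q$. If the disc has $z=1$ at the center, then $z=f+iHf$ with $\int f=1$, and $\int wf^2\ge1/v(0)$. Hence $\tau(1,q)\ge\lambda^2-N(Q)^2$. So $\B$ is plurisuperharmonic, and
$$
\beta=\lambda^{-2}\inf_{1<q<Q}\tau(1,q)
$$
lies in the stated range.

It follows that $\tau$ is subharmonic in $z$ and convex in $q$. The function $\ell(\theta)=\tau(e^{i\theta},q)$ satisfies $\ell\le Q\lambda^2$ and $\ell''+4\ell\ge0$, hence also $\ell(\theta)+\ell(\theta+\pi/2)\ge0$. So $\ell$ is bounded and Lipschitz, uniformly in $q$. Translating a disc in the $y$-direction changes $\int\Phi\circ\gamma$ convexly, so $\tau$ is concave in $y$. Being subharmonic, it is then convex in $x$.

\emph{The estimates.}
Put $\Theta_0(z)=\inf_q(q+\tau(z,q))$. We show that $\Theta_0$ is bounded by the right sides of \eqref{t1}--\eqref{t3}. The first bound follows from \eqref{const}. The second follows from $\tau(z,q)\le\tau(x,q)$.

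For the third, fix $\ve>0$. By the definition of $\beta$, there is a positive real-analytic weight $w$ with $[w]<Q$ such that
$$
m\int w^{-1}\le\lambda^2(\beta+\ve),\qquad\text{where }
m=\min_{\int f=1}\int w\big(\lambda^2f^2-(Hf)^2\big).
$$
The form is coercive on real $L^2$, and the minimizer satisfies $\lambda^2wf+H(wHf)=m$. Put $b=-wHf/m$, so that $1+Hb=\lambda^2wf/m$. For real $y$ and real $e\in L^2$, the skew-symmetry of $H$ gives
$$
\int w^{-1}\big[(y+H(yb+e))^2-\lambda^2(yb+e)^2\big]
=\frac{\lambda^2y^2}m+\int w^{-1}\big[(He)^2-\lambda^2e^2\big].
$$
Take $e=sw/\!\int w$ with $s\in\mathbb R$. Consider the disc with
$$
z=yb+e+i(y+H(yb+e)),\qquad u=P[w^{-1}],\qquad v=(1+\ve')P[w],
$$
where $0<\ve'<\ve$ and $(1+\ve')[w]<Q$. (Its first coordinate is to be approximated in $L^2$ by polynomials with the same value at $0$.) With $q=u(0)v(0)$ and $x_0=\int b$, we get
$$
\tau(x_0y+s+iy,q)\le-\frac{qy^2}{\beta+\ve}+(1+\ve)\lambda^2s^2.
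$$
Apply this with $s=\pm x$. Since $\tau$ is even and convex in $x$, the same bound, with $s=x$, holds for $\tau(x+iy,q)$. As $q>1$, letting $\ve\to0$ gives the third estimate.

Let $\tilde\tau(z,q)$ be the average of $\tau(e^{i\theta}z,q)$ against a smooth probability density in $\theta$, concentrated so near $0$ that $|\tilde\tau-\tau|\le\lambda^{-3}|z|^2$. Then $\tilde\tau$ is smooth in $z\ne0$, and $\tilde\tau(z,uv)/v$ is plurisubharmonic. The function
$$
\Theta(z)=\inf_{1<q<Q}\big(q+\tilde\tau(z,q)\big)
$$
satisfies all the stated estimates.

\emph{The touching property.}
For $0<t<1$ we have $\Theta(tz_0)\ge t^2\Theta(z_0)+1-t^2$. Since $\psi$ is smooth, this rules out $\Theta(z_0)=0$. Let $v_0=\sqrt{\Theta(z_0)}>0$. For small $\ve>0$, the set
$$
\mathcal C=\{(u,v)\colon uv>1,\ |v-v_0|<\ve,\ u<Q/(v_0+\ve)\}
$$
is convex and lies in $\{1<uv<Q\}$. By Kiselman's theorem,
$$
\varphi_\ve(z)=\frac12\inf_{\mathcal C}\Big(u+v+\frac{\tilde\tau(z,uv)}v\Big)
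$$
is subharmonic. Let $z$ be near $z_0$. For fixed $q=uv$, the expression in parentheses has minimum $2\sqrt{q+\tilde\tau}$, attained at $v=\sqrt{q+\tilde\tau}$. In particular, $\varphi_\ve\ge\sqrt\Theta$.

Suppose that the infimum defining $\Theta(z_0)$ is attained at $q_1\ne q_2$. For small $\ve$, both functions $\sqrt{q_j+\tilde\tau(\cdot,q_j)}$ then touch $\varphi_\ve$ from above at $z_0$. Their radial derivatives differ, which contradicts the sub-mean value inequality. By convexity in $q$, all minimizing sequences therefore converge to a single $q_0\in[1,Q]$. So $\Theta(tz_0)=\inf_q(q+t^2\tilde\tau(z_0,q))$ has derivative $2(\Theta(z_0)-q_0)$ at $t=1$. This means that $\psi\,\E\psi=q_0$ at $z_0$.

Suppose that $q_0<Q$. By equicontinuity, the almost minimizing $q$ stay away from $Q$ for all $z$ near $z_0$. Hence, for small $\ve$, we have $\sqrt\Theta=\varphi_\ve$ near $z_0$. But a subharmonic function cannot be touched from above by a function with $\Delta\psi<0$.
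\end{proof}

For $T,c>0$, call $U$ a \emph{$(T,c)$-test function} if:
\begin{itemize}
\item $U$ is continuous on $\Pi\cup(-iT,iT)$, even in $y$, and subharmonic in $\Pi$;
\item $U$ extends harmonically near $0$, and $0\le U\le1/x$;
\item its primitive satisfies $W(iy)>0$ and $W(iy)^2\ge c^2(1-y^2)$ for $|y|<T$.
\end{itemize}

\begin{theorem}\label{lower}
Let $L>\liminf_{Q\to\infty}N(Q)/Q$. There is $R\in(0,1)$ such that
\begin{equation}\label{LR}
LR\sqrt{1-R^2}\ge c
\end{equation}
whenever a $(T,c)$-test function with $T\ge R$ exists.
\end{theorem}
\begin{proof}
Take a sequence $Q\to\infty$ realizing the lower limit, and apply Lemma~\ref{theta} with $\lambda=LQ$. Passing to a subsequence, assume that $\sqrt\beta\to R\in(0,1]$. It suffices to prove \eqref{LR}, since the $(2,\pi/4)$-test function $V_0(z/2)/2$ then shows that $R<1$.

If $U$ is a $(T,c)$-test function and $t>1$, then $U(z/t)/t$ is a $(tT,c/t)$-test function. So we may assume that $T>R$. Decrease $T$ and $c$ slightly, keeping $T>R$. Convolve $U(\cdot+2\delta)$ with a radial mollifier of radius $\delta$, let $W^\delta$ be the primitive of the result, and set
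$$
Z=W^\delta+\delta\big(\re(z\log z)-|z|\big).
$$
As $\delta\to0$, the mollified functions converge to $U$ uniformly on $[-iT,iT]$ and in $C^2$ near $0$. By \eqref{W}, $Z\to W$ uniformly on that segment. Fix $\delta$ so small that $j(y)=Z(iy)/c$ satisfies $j>0$ and $j^2>1-y^2$ on $[-T,T]$. The function $Z$ is continuous on $\overline\Pi$ and smooth in $\Pi$. By \eqref{W} and \eqref{radial},
\begin{equation}\label{Z}
\Delta Z<0,\qquad \E Z\le\frac1{x+\delta},\qquad
Z\ge\delta x\log|z|-M|z|\ \text{ for }|z|\ge1.
\end{equation}

Fix $0<S<R$ and put $C=\sqrt{1-S^2}$. Let
$$
\psi_t=t\lambda x+\frac Cc\,Z,\qquad
\Pi'=\Pi\setminus\{|y|\le T,\ \lambda x\le Sj(y)/C\},\qquad
K=\overline{\Pi'}\cap\{\Theta\ge0\}.
$$
For large $Q$ we have $\sqrt\Theta\le\psi_S$ on $K\cap\partial\Pi'$. Indeed, the boundary has three parts.
\begin{itemize}
\item The rays $x=0$, $|y|\ge T$ do not meet $K$, by \eqref{t3}.
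\item On the curve $\lambda x=Sj/C$ we have $\psi_S=j/C+o(1)$, while \eqref{t1} gives $\Theta\le1-y^2+S^2j^2/C^2+o(1)$.
\item On the two segments $|y|=T$ we have $\sqrt\Theta\le\lambda x$ by \eqref{t3}. There $\psi_S=S\lambda x+Cj+o(1)$, and $(1-S)\lambda x\le S(1-S)j/C<Cj$.
\end{itemize}

The function $(\sqrt\Theta-CZ/c)/(\lambda x)$ is continuous on $K$. By \eqref{t1}, $|z|\le3\lambda x$ at distant points of $K$, so \eqref{Z} shows that this function tends to $-\infty$ at infinity. Let $t$ be its maximum, attained at $z_0$. Its value at $z=1$ is at least $R-o(1)$, so $t>S$ for large $Q$. Hence $z_0\notin\partial\Pi'$, and $\psi_t$ touches $\sqrt\Theta$ from above at $z_0$. By Lemma~\ref{theta}, \eqref{Z}, and \eqref{t2}, at $z_0$ we have
$$
Q\le\frac Cc\cdot\frac{\sqrt\Theta}{x+\delta}
\le\frac Cc\Big(\sqrt\beta\,\lambda+1+\frac{\sqrt{Q+1}}\delta\Big).
$$
Here the error term was estimated using $|z|^2\le2+4\lambda^2x^2$, which holds on $K$ by \eqref{t1}. Dividing by $Q$ and passing to the limit gives $LRC\ge c$. It remains to let $S\to R$ and to let $c$ return to its original value.
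\end{proof}

\section{Proofs of the main inequalities}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{cand} and Theorem~\ref{upper} give $\limsup N(Q)/Q\le\kappa$.

Let $L$ and $R$ be as in Theorem~\ref{lower}. If $\partial_xU_{R,c}(0)\ge0$, then $U_{R,c}$ is an $(R,c)$-test function, by Lemma~\ref{prop} and \eqref{Wslit}. Hence
$$
L\ge\frac{c(R)}{R\sqrt{1-R^2}}\ge\kappa,
$$
and the limit equals $\kappa$.

By Lemma~\ref{ellipse}, $V_{R/2}(z/R)/R$ is an $(R,c)$-test function with $c=\pi/(R\sqrt{4-R^2})$. Using it in \eqref{LR} and letting $L\downarrow\kappa$ gives the left inequality in \eqref{bracket}. The right one follows from \eqref{cup}.

The maximum of $s^2(1-s)(4-s)$ on $[0,1]$ is attained at $s=(15-\sqrt{97})/8$ and is less than $0.496$. So $\kappa>\pi/\sqrt{0.496}>4.46$. Taking $\sin\theta=0.79$ gives $\kappa<\pi/0.6757<4.65$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twopi}]
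Combine Lemma~\ref{cand2} and Theorem~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riesz}]
Let $w$ be a smooth positive weight on the circle, $f$ a real trigonometric polynomial, and $\chi$ a real Schwartz function on $\mathbb R^n$. The periodic weight $w(\xi_1)$ on $\mathbb R^n$ has the same characteristic as $w$. As $\ve\to0$, the Riesz transform of $f(\xi_1)\chi(\ve\xi)$ is
$$
Hf(\xi_1)\chi(\ve\xi)+\Big(\int f\Big)(R_1\chi)(\ve\xi)+o(\ve^{-n/2})\qquad\text{in }L^2.
$$
Since $\chi$ and $R_1\chi$ are orthogonal, the two terms are asymptotically orthogonal in $L^2(w)$. So $\int w(Hf)^2\le N_n([w])^2\int wf^2$. Approximating weights as in Theorem~\ref{upper}, we get $N(Q)\le N_n(Q)$.

Conversely, let $w$ be a weight on $\mathbb R^n$ with $[w]\le Q$, and let $f\in C_c^\infty(\mathbb R^n)$ be real. We use the representation of Gundy and Varopoulos \cite{gv}; see also \cite{bw}. Let $B$ be Brownian motion in $\mathbb R^{n+1}_+$, started at $(\xi,s)$ and stopped at the boundary. Put
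$$
X_t=P[f](B_t),\qquad Y_t=\int_0^tA\nabla P[f](B)\cdot dB.
$$
For a suitable skew-symmetric matrix $A$ of norm $1$, and with $\xi$ distributed according to Lebesgue measure, the conditional expectation of $Y_\infty$ given $B_\infty$ tends to $R_1f$ in $L^2$ as $s\to\infty$. By Jensen's inequality and Fatou's lemma, it is enough to prove, for each starting point and each $\lambda>N(Q')$, that
\begin{equation}\label{mart}
\mathbb E\,w(B_\infty)Y_\infty^2\le\lambda^2\,\mathbb E\,w(B_\infty)X_\infty^2.
\end{equation}

We have $\langle X,Y\rangle=0$ and $d\langle Y\rangle\le d\langle X\rangle$. Adding to $Y$ an integral against an independent Brownian motion can only increase the left side of \eqref{mart}. So we may assume that $\langle Y\rangle=\langle X\rangle$. For small $\ve>0$, the martingale
$$
\big(X+iY,\ (1+\ve)P[w](B),\ P[w^{-1}](B)\big)
$$
stays in the domain of the function $\B$ from Lemma~\ref{theta}, built for $Q'$. Stop it when it leaves a compact subset, and apply It\^o's formula to a mollification of $\B$. The two noise directions driving $X$ and $Y$ contribute a Laplacian along a complex line. Each remaining direction contributes a second derivative in $(u,v)$ alone, which is also such a Laplacian. So the drift is non-positive.

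Since $\B\ge u(y^2-\lambda^2x^2)$, and $\B\le0$ for $y=0$, removing the mollification gives $\mathbb E\,P[w](B)(Y^2-\lambda^2X^2)\le0$ at the stopping time. Finally, $X$ is bounded and $P[w](B)$ is uniformly integrable, so \eqref{mart} follows from Fatou's lemma.
\end{proof}

\end{document}
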